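\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\usepackage{slashed}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\fb}{\bar f}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Mass Spectrum of Heavy Quarkonium Hybrids with the Complete Dimension Eight Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the complete dimension eight term in the operator product expansion of the heavy
quarkonium hybrid correlation functions, at leading order in $\alpha_s$ and with full dependence on
the quark mass. Previous expansions were complete only to dimension six. The coefficients of all
seven independent condensates are obtained in closed form, without factorization, for the ten channels
$J^{PC}=(0,1,2)^{-+}$, $(0,1,2)^{++}$, $(0,1)^{+-}$ and $(0,1)^{--}$. The calculation reproduces the
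known terms of dimensions four and six, and the new terms satisfy a low-energy identity that tests all
seven coefficients. With an instanton estimate of the new condensates, the dimension eight term is less
than one third of the dimension six term at the Borel scales considered, and it shifts the
charmonium and bottomonium hybrid masses by less than $0.1$ GeV. Within this estimate the
supermultiplet structure is unchanged, and the omission of dimension eight does not explain the gap
between sum-rule and lattice masses.
\end{abstract}

\maketitle

\section{Introduction}

A hybrid meson contains an excitation of the gluonic field in addition to a quark and an antiquark.
Some of its possible quantum numbers, such as $J^{PC}=0^{--},0^{+-},1^{-+}$, are forbidden to a
$q\bar q$ state of the quark model. The bag model~\cite{bag} placed the lowest hybrids in a
supermultiplet with $J^{PC}=(0,1,2)^{-+},1^{--}$. For heavy quarks the same pattern is found in
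lattice QCD~\cite{Liu,Cheung,Ryan} and in nonrelativistic effective field theory~\cite{Berwein}.

QCD sum rules~\cite{SVZ} were applied to heavy hybrids by Govaerts \textit{et al.}~\cite{Govaerts},
who carried the operator product expansion (OPE) to dimension four and found several channels to be
unstable. The tri-gluon condensate was added for three channels in Refs.~\cite{Qiao,Harnett,Berg}. Chen
\textit{et al.}~\cite{Chen} calculated both dimension six condensates in ten channels and obtained
stable sum rules in all of them. Their $1^{-+}$ masses, $3.70$ and $9.79$ GeV, lie well below the lattice
values of about $4.3$ and $10.9$ GeV~\cite{Cheung,Ryan}. Their errors do not include the truncation of
the OPE. This matters because five of the ten channels owe their stability to the last term retained.

Two later studies extended the expansion. Wang~\cite{Wang} included $O(\alpha_s)$ contributions to
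the condensates up to dimension six, and argued that dimension eight can be neglected, without
calculating it. Alaakol \textit{et al.}~\cite{Alaakol} added factorized products such as
$\av{\alpha_sGG}^2$ for spins 0 and 1. They kept only the first term in the Taylor expansion of
$\av{G(x)G(0)}$, and their dimension eight term is incomplete, as noted in Ref.~\cite{Wang}.
Dimension eight coefficients are known for conventional quarkonium currents~\cite{NR} and for
the $1^{-+}$ hybrid with massless quarks~\cite{Huang}. To our knowledge the complete term has not
been obtained for any heavy hybrid channel.

In this work we calculate it for all ten channels of Ref.~\cite{Chen}. The result is given in
Eqs.~\eqref{final} and \eqref{poly}. It has two features absent from the purely gluonic terms of lower
dimension. Its threshold singularity, $(s-4m^2)^{-7/2}$, is stronger by two powers, and it comes entirely from the
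Taylor terms omitted in Ref.~\cite{Alaakol}. Also, part of the four-gluon term keeps its sign under
parity reversal of the current.

We use standard tools: the fixed-point gauge~\cite{NSVZ,Grozin}, the heat kernel
recursion~\cite{Vassilevich}, and the expansion of the propagator in fields on a straight
line~\cite{BB}. Expansions of nonlocal gluon condensates to dimension eight have been given in
Refs.~\cite{Grozin,Pimikov}, and relations among them that follow from the field equations are
familiar from the field correlator method~\cite{DiGiacomo}. We derive the averages we need in a self-dual basis,
in which the calculation is short enough to follow by hand.

Section~II contains the derivation and its checks, with the tables and spectral densities collected in
Appendix~\ref{app}. In Sec.~III we estimate the effect on the masses. Section~IV is a summary.

\section{Laplace Sum Rules for the Heavy Quarkonium Hybrids to Dimension Eight}

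We use the currents of Refs.~\cite{Govaerts,Chen},
\begin{equation}
\bar Q\gamma^\nu F_{\mu\nu}Q\quad(\xi=1),\qquad
\bar Q\gamma^\nu\gamma_5F_{\mu\nu}Q\quad(\xi=-1),\qquad
\bar Q\sigma_\mu{}^{\alpha}\gamma_5F_{\alpha\nu}Q ,
\label{currents}
\end{equation}
where $F_{\mu\nu}=g_sG^a_{\mu\nu}\lambda^a/2$. We label these by $\zeta=1$, and the currents with the dual
field strength by $\zeta=-1$. The channels are
\begin{equation}
\begin{array}{c|ccc}
 &\xi=1&\xi=-1&\text{tensor}\\ \hline
\zeta=1&\ 1^{-+},\,0^{++}\ &\ 1^{+-},\,0^{--}\ &2^{-+}\\
\zeta=-1&1^{++},\,0^{-+}&1^{--},\,0^{+-}&2^{++}
\end{array}
\label{channels}
\end{equation}
The invariant functions are normalized as in Ref.~\cite{Chen}. The correlator
$i\int d^4x\,e^{iqx}\av{TJ(x)J^\dagger(0)}$ of a vector current is
$(q_\mu q_\nu/q^2-g_{\mu\nu})\Pi_V+(q_\mu q_\nu/q^2)\Pi_S$. That of the tensor current, contracted with a unit
spin-2 polarization, is $2\Pi_T$. With $\rho={\rm Im}\,\Pi/\pi$, the sum rules are
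\begin{equation}
\cL_k(s_0,M_B^2)=\int_{4m^2}^{s_0}ds\,s^k\rho(s)\,e^{-s/M_B^2},\qquad m_X^2=\cL_1/\cL_0 .
\label{sumrule}
\end{equation}
At leading order in $\alpha_s$ the condensate terms come from a single heavy quark loop in the vacuum field.
Writing a current as $\bar QXQ$, we therefore need
\begin{equation}
\mathcal C(x)=\av{{\rm Tr}\,[X(x)S(x,0)X(0)S(0,x)]}
\label{loop}
\end{equation}
to dimension eight, and hence the propagator $S$ to dimension four.

We work in Euclidean space, with $D_\mu=\partial_\mu-iA_\mu$, $F_{\mu\nu}=i[D_\mu,D_\nu]$ and light quark current
$j_\nu=D_\mu F_{\mu\nu}$. We choose $x$ along the fourth axis, with length $r$. Latin indices run from 1 to 3.
The Dirac matrices are $\gamma_4=\rho_1$, $\gamma_k=\rho_2\sigma_k$ and $\gamma_5=\rho_3$, where $\rho_k$ and $\sigma_k$ are
two sets of Pauli matrices. With $E_k=F_{4k}$ and $B_i=\frac12\epsilon_{ikl}F_{kl}$, define
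\begin{equation}
f=B+E,\qquad \fb=B-E,\qquad h=-if\times f,\qquad \omega_i=\eta^i_{\mu\nu}D_\mu j_\nu .
\end{equation}
Here $\eta^i_{kl}=\bar\eta^i_{kl}=\epsilon_{ikl}$ and $\eta^i_{4k}=-\bar\eta^i_{4k}=\delta_{ik}$ are the antisymmetric 't~Hooft symbols.
The fields $f$ and $\fb$ transform as $(1,0)$ and $(0,1)$ under $SO(4)$. Parity exchanges barred and unbarred
quantities and reverses $j_k$. The field equations and Bianchi identities give
\begin{equation}
D_4f=\bm D\times f+\bm j,\qquad \bm D\cdot f=-j_4,\qquad D^2f=2h+\omega .
\label{eom}
\end{equation}
We use the gauge $x\cdot A=0$. A field at the point $zx$ is written $f(z)$, we put $\bar z=1-z$, and $\int$ stands for
$\int_0^1dz$. For example, $A_k(x)=r\int zE_k(z)$.

We first obtain the propagator. We have $\slashed D^2=D^2+U$ with $U=\sigma\cdot(B+\gamma_5E)$, and
\begin{equation}
S(x,0)=(m-\slashed D)\int_0^\infty dt\,e^{-m^2t}\,\mathcal K(x,t)\,H,\qquad
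\mathcal K(x,t)=\frac{e^{-r^2/4t}}{(4\pi t)^2},
\end{equation}
where $H=1+tH_1+t^2H_2+\ldots$ and $(n+x\cdot\partial)H_n=(D^2+U)H_{n-1}$. To dimension four,
$\partial\cdot A=-r\int z^2j_4(z)$ and $A^2=r^2E^2/4$, so that
\begin{equation}
H_1=\int\big[U(z)+irz\bar z\,j_4(z)\big]-\frac{r^2}{12}E^2,\qquad
H_2=\frac12U^2+\frac16D^2U-\frac1{12}F_{\mu\nu}F_{\mu\nu}.
\end{equation}
Differentiating the covariant form of $H_1$ and using $\gamma_\mu D_\mu U=-i\slashed j$ gives
\begin{align}
\slashed DH={}&-ir\int z\,\gamma_kE_k(z)-2it\int z\bar z\,\slashed j(z)\nonumber\\
&+tr\Big\{\frac i6\gamma_k[E_k,U]-\frac i2\gamma_kE_kU-\frac16\gamma_4E^2
-\frac1{12}\epsilon_{kln}\gamma_k\{E_l,B_n\}-\frac i{24}\gamma_k(\omega-\bar\omega)_k\Big\}.
\end{align}
Hence
\begin{equation}
S(x,0)=\int_0^\infty dt\,e^{-m^2t}\,\mathcal K(x,t)\Big[mH+\frac r{2t}\gamma_4M\Big],\qquad
S(0,x)=\gamma_5S(x,0)^\dagger\gamma_5 ,
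\label{prop}
\end{equation}
where $M=H-(2t/r)\gamma_4\slashed DH$. Both $H$ and $M$ are diagonal in chirality. Their $\gamma_5=1$ blocks are
\begin{align}
H_+={}&1+t\int\big[\sigma\cdot f+irz\bar z\,j_4\big]-\frac{tr^2}{48}(f-\fb)^2
+\frac{t^2}{12}\big[5f^2-\fb^2+2\sigma\cdot(\omega-h)\big],\nonumber\\
M_+={}&1+t\int\big[\sigma\cdot(\bar zf+z\fb)+irz\bar z\,j_4\big]+\frac{4t^2}r\int z\bar z\,(ij_4-\sigma\cdot\bm j)
-\frac{tr^2}{48}(f-\fb)^2\nonumber\\
&+\frac{t^2}{12}\big[\sigma_k\sigma_l(3\fb_kf_l+f_l\fb_k)+\sigma\cdot(\omega+\bar\omega)\big],
\label{HM}
\end{align}
and $H_-$, $M_-$ follow by parity. All fields in Eq.~\eqref{loop} now lie on the line from $0$ to $x$.

We next define the condensates. From here on $\av{\cdots}$ includes the color trace. Charge conjugation
reverses the order of the fields and supplies a factor $-1$ for each. Up to dimension six,
\begin{equation}
\av{f_if_k}=a\,\delta_{ik},\qquad \av{f_if_kf_l}=ib\,\epsilon_{ikl},\qquad \av{j_\mu j_\nu}=b_j\,\delta_{\mu\nu}.
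\end{equation}
In the conventions of Ref.~\cite{Chen}, $a=\frac\pi3\av{\alpha_sGG}$, $b=\frac1{24}\av{g_s^3fGGG}$ and
$b_j=-\frac18\av{g_s^4jj}$. At dimension eight we use seven constants $u,p,y,w,\lambda,\kappa,\chi$:
\begin{gather}
\av{f_if_kf_lf_n}=u(\delta_{ik}\delta_{ln}+\delta_{in}\delta_{kl})+(u-p)\delta_{il}\delta_{kn},\nonumber\\
\av{f_if_k\fb_l\fb_n}=y\,\delta_{ik}\delta_{ln},\qquad \av{f_i\fb_lf_k\fb_n}=(y-w)\delta_{ik}\delta_{ln},\nonumber\\
\av{f_ij_\mu j_\nu}=i\lambda\,\eta^i_{\mu\nu},\qquad \av{h_iD_\mu j_\nu}=\kappa\,\eta^i_{\mu\nu},\qquad
\av{D_\mu j_\nu D_\mu j_\nu}=6\chi-8\lambda .
\label{basis}
\end{gather}
The tensor structures are fixed by $SO(4)$ invariance and cyclicity, and averages of three $f$ and one $\fb$ vanish.
The relation to the usual seven-operator basis~\cite{NR,Grozin} is given in Eq.~\eqref{dictionary}.

Three further local averages are needed. Symmetry allows
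\begin{gather}
\av{D_\mu f_i\,f_k\,j_\nu}=i(\alpha_1\delta_{\mu\nu}\delta_{ik}+\alpha_2\eta^l_{\mu\nu}\epsilon_{ikl}),\qquad
\av{D_\mu f_i\,\fb_k\,j_\nu}=i\alpha_3(\eta^i\bar\eta^k)_{\mu\nu},\nonumber\\
\av{D_\mu j_\alpha D_\nu j_\beta}=e_1\delta_{\mu\nu}\delta_{\alpha\beta}+e_2\delta_{\mu\alpha}\delta_{\nu\beta}
+e_3\delta_{\mu\beta}\delta_{\nu\alpha},
\end{gather}
while $\av{f_i\fb_kD_\mu j_\nu}=0$ by $C$ and $P$. Integration by parts gives $\kappa=-4\alpha_2$. Contracting $\mu$
with $i$ and using $\bm D\cdot f=-j_4$ gives $\alpha_1+2\alpha_2=\lambda$ and $3\alpha_3=-\lambda$. Current conservation,
the commutator $[D_\mu,D_\nu]$ and the definition of $\chi$ give, in turn, $e_1+4e_2+e_3=0$, $e_2-e_3=2\lambda$ and
$16e_1+4e_2+4e_3=6\chi-8\lambda$. Thus
\begin{equation}
\alpha_1=\lambda+\frac\kappa2,\qquad \alpha_2=-\frac\kappa4,\qquad \alpha_3=-\frac\lambda3,\qquad
e_1=\frac{5\chi}{12}-\frac{2\lambda}9 .
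\end{equation}

Now place three fields, in order, at $z_1,z_2,z_3$, and let $z_{12}=z_1-z_2$ and so on. Translations along
the line, rotations about it, $C$ and $P$ restrict the averages to the forms
\begin{align}
\av{f_if_kf_l}&=i\epsilon_{ikl}\big[b+\beta_0r^2(z_{12}^2+z_{13}^2+z_{23}^2)\big],&
\av{f_if_k\fb_l}&=i\epsilon_{ikl}r^2\big[\beta_1z_{12}^2+\beta_2(z_{13}^2+z_{23}^2)\big],\nonumber\\
\av{f_if_kj_4}&=i\alpha_1r\,\delta_{ik}z_{12},&\av{f_if_kj_l}&=i\alpha_2r\,\epsilon_{ikl}(z_{13}+z_{23}),\nonumber\\
\av{f_i\fb_kj_4}&=i\alpha_3r\,\delta_{ik}z_{12},&\av{f_i\fb_kj_l}&=-i\alpha_3r\,\epsilon_{ikl}z_{12}.
\label{three}
\end{align}
For two fields we write $\av{f_i(1)f_k(0)}=\phi_0\delta_{ik}$, $\av{f_i(1)\fb_k(0)}=\phi_1\delta_{ik}$ and
$\av{f_i(1)j_k(0)}=\psi\,\delta_{ik}$, and we have $\av{j_i(1)j_k(0)}=(b_j-\frac12e_1r^2)\delta_{ik}$.

The remaining unknowns follow from one identity. Let $O_k$ be the three-vector part of an operator at the
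origin in the representation $(\ell,\bar\ell)$. Acting on $f$ on the fourth axis, $r\bm\nabla\times$ equals $2\bm S\cdot\bm L$,
where $\bm S$ and $\bm L$ are the spin and orbital generators of the first $SU(2)$ factor. In the invariant average
$\av{f(x)O}$ the orbital representation must be $(\bar\ell,\bar\ell)$, and $\bm S+\bm L$ must have spin $\ell$. Therefore
$2\bm S\cdot\bm L=\ell(\ell+1)-\bar\ell(\bar\ell+1)-2$, and the first of Eqs.~\eqref{eom} becomes
\begin{equation}
\big[r\partial_r+2-\ell(\ell+1)+\bar\ell(\bar\ell+1)\big]\av{f_k(1)O_k}
=r\av{j_k(1)O_k}-ir^2\epsilon_{kln}\int z\,\av{[E_l(z),f_n(1)]\,O_k}.
\end{equation}
Inserting $E=(f-\fb)/2$ and Eqs.~\eqref{basis} and \eqref{three}, we find
\begin{equation}
\begin{array}{ll}
O=f\times f:\quad&24\beta_0=3p-12\alpha_2,\\[2pt]
O=f\times\fb:&24(\beta_1+\beta_2)=-\frac32w,\\[2pt]
O=\fb\times\fb:&72\beta_2=12\alpha_2,\\[2pt]
O=\bm j:&3(r\partial_r+2)\psi=3b_jr+(5\alpha_2+\alpha_3-\frac32e_1)r^3,\\[2pt]
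O=f:&3r\partial_r\phi_0=-3r\psi+3br^2+(5\beta_0-3\beta_1-2\beta_2)r^4,\\[2pt]
O=\fb:&3(r\partial_r+4)\phi_1=3r\psi-(\beta_1-\beta_2)r^4 .
\end{array}
\end{equation}
The solution is
\begin{gather}
\beta_0=\frac{p+\kappa}8,\qquad \beta_1=\frac\kappa{24}-\frac w{16},\qquad \beta_2=-\frac\kappa{24},\qquad
\psi=\frac{b_j}3r-\frac{\chi+2\kappa}{24}r^3,\nonumber\\
\phi_0=a+\Big(\frac b2-\frac{b_j}6\Big)r^2+A_0r^4,\qquad \phi_1=\frac{b_j}{18}r^2+A_1r^4,\nonumber\\
A_0=\frac{5p+\chi}{96}+\frac w{64}+\frac{5\kappa}{72},\qquad A_1=\frac w{384}-\frac\chi{192}-\frac\kappa{72}.
\label{two}
\end{gather}

We turn to the Dirac traces. Let $t_1$ and $t_2$ be the proper times of the two propagators, and put
\begin{equation}
T=t_1+t_2,\qquad \tau=t_1t_2/T,\qquad \Sigma=t_1^2+t_2^2=T^2-2T\tau .
\end{equation}
The vertex of the first current is $X_\mu=[U,\gamma_\mu]/2i$, and dualization replaces $\fb$ by $\zeta\fb$ in it.
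Its chiral blocks involve $\vartheta=1$ for $\mu=4$ and $\vartheta=\sigma_n$ for $\mu=n$. Define
\begin{align}
\cT_1&=\av{\vartheta\,\sigma\!\cdot\!f\,H_+\,\sigma\!\cdot\!f\,\vartheta\,H_-^\dagger},&
\cT_2&=\av{\vartheta\,\sigma\!\cdot\!f\,H_+\,\vartheta\,\sigma\!\cdot\!\fb\,H_-^\dagger},\nonumber\\
\cT_3&=\av{\sigma\!\cdot\!f\,\vartheta\,M_+\,\sigma\!\cdot\!f\,\vartheta\,M_-^\dagger},&
\cT_4&=\av{\sigma\!\cdot\!f\,\vartheta\,M_+\,\vartheta\,\sigma\!\cdot\!\fb\,M_-^\dagger}.
\end{align}
The first explicit field is at $x$ and the second at $0$. A Pauli trace normalized to ${\rm tr}\,1=1$ is understood, and
$n$ is averaged. All other terms in Eq.~\eqref{loop} follow from these by parity and Hermitian conjugation,
which exchanges $t_1$ and $t_2$. With the $\cT_k$ symmetrized in $t_1$ and $t_2$, the components of the integrand
along and transverse to $x$ are
\begin{align}
\mathcal C_\parallel&=\Big[2\xi m^2(\cT_1-\zeta\cT_2)+\frac{r^2}{2T\tau}(\cT_3-\zeta\cT_4)\Big]_{\vartheta=1},\nonumber\\
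\mathcal C_\perp&=\Big[2\xi m^2(\cT_1-\zeta\cT_2)-\frac{r^2}{2T\tau}(\cT_3-\zeta\cT_4)\Big]_{\vartheta=\sigma}.
\label{CV}
\end{align}
Thus $\mathcal C_{\mu\nu}=P_0\delta_{\mu\nu}+P_1x_\mu x_\nu$, with $P_0=\mathcal C_\perp$ and
$P_1=(\mathcal C_\parallel-\mathcal C_\perp)/r^2$.

For the tensor current, a symmetric traceless polarization $\varepsilon_{\mu\nu}$ of unit norm is a $(1,1)$ tensor, that is, a
$3\times3$ matrix $\Lambda$ of unit norm. The vertex preserves chirality. Up to a common sign its blocks are
$X_-=\Lambda_{ik}\sigma_if_k$ and $-\zeta X_+$, where $X_+=\Lambda_{ki}\sigma_i\fb_k$. Hence
\begin{equation}
\mathcal C^{(J)}=4m^2\cT_5+\frac{\zeta r^2}{T\tau}\cT_6,\qquad
\cT_5=\av{X_-H_-X_-H_-^\dagger},\qquad \cT_6=\av{X_-M_+X_+M_+^\dagger}.
\label{CT}
\end{equation}
Here $J=2,1,0$ is the spin of $\varepsilon$ under rotations about $x$, for which $\Lambda$ is symmetric traceless,
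antisymmetric or proportional to the identity. For general $\varepsilon$ the integrand is
$P_0+P_1(\varepsilon x)^2+P_2(x\varepsilon x)^2$. Evaluating this for the three values of $J$ gives
\begin{equation}
P_0=\mathcal C^{(2)},\qquad P_1=\frac{2(\mathcal C^{(1)}-\mathcal C^{(2)})}{r^2},\qquad
P_2=\frac{4\mathcal C^{(0)}-6\mathcal C^{(1)}+2\mathcal C^{(2)}}{3r^4}.
\label{PT}
\end{equation}
The six traces are evaluated in Appendix~\ref{app}.

It remains to pass to spectral densities. We set $m=1$. With $t_1=\tau/\alpha$ and $t_2=\tau/(1-\alpha)$,
\begin{equation}
dt_1dt_2\,\mathcal K(x,t_1)\mathcal K(x,t_2)=\frac{d\tau\,d\alpha}{16\pi^2\tau}\,\mathcal K(x,\tau).
\end{equation}
The Fourier transform of $\mathcal K(x,\tau)$ is $e^{-\tau Q^2}$, so $\tau$ is the Borel variable $m^2/M_B^2$.
A term $Y(T,\tau)$ in the integrand therefore has spectral density $[Y]/16\pi^2$, where
\begin{equation}
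\int ds\,[Y]\,e^{-s\tau}=\frac1\tau\int_0^1d\alpha\,Ye^{-T},\qquad T=\frac\tau{\alpha(1-\alpha)}.
\end{equation}
A factor $r^2$ acts on the right side as $-4\tau^2\partial_\tau$, by integration by parts in $\tau$. With $v=\sqrt{1-4/s}$, the
substitution $s=1/\alpha(1-\alpha)$ gives
\begin{equation}
[1]=v,\quad [T]=\frac2{sv},\quad [T^2]=\partial_s\frac2v,\quad \Big[\frac1T\Big]=\frac{sv^3}6,\qquad
[\tau Y]=\partial_s[Y],\quad [r^{2n}Y]=(4\partial_s^2\,s)^n[Y].
\label{rules}
\end{equation}
Under the Fourier transform $x_\mu x_\nu\to2\tau\delta_{\mu\nu}-4\tau^2q_\mu q_\nu$. For $\varepsilon$ transverse to $q$,
$(\varepsilon x)^2\to2\tau$ and $(x\varepsilon x)^2\to8\tau^2$. The vertex of the conjugate current is
$\gamma_4X^\dagger\gamma_4$ with $E\to-E$, taken in the rest frame of $q$. This equals $-\zeta X$ for spins 1 and 2 and $\zeta X$
for spin 0. Including the sign of the fermion loop,
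\begin{gather}
16\pi^2\rho_V=\zeta\big([P_0]+2\partial_s[P_1]\big),\qquad
16\pi^2\rho_S=-\zeta\big([\mathcal C_\parallel]-6\partial_s[P_1]\big),\nonumber\\
32\pi^2\rho_T=\zeta\big([P_0]+2\partial_s[P_1]+8\partial_s^2[P_2]\big).
\label{project}
\end{gather}
The derivatives act on distributions supported on $s\ge4$. The integrals in Eq.~\eqref{sumrule} are therefore Hadamard finite
parts at threshold, which extends the limiting procedure of Refs.~\cite{Harnett,Berg}.
Equations~\eqref{CV}--\eqref{project} give the dimension eight densities \eqref{final}.

We have checked the result in three ways. First, the terms proportional to $a$, $b$ and $b_j$ reproduce the closed forms of
$\rho^{\av{GG}}$, $\rho^{\av{GGG}}$ and $\rho^{\av{jj}}$ in Ref.~\cite{Chen} for all ten channels. This tests the normalizations,
signs and spin projections.

Second, there is a low-energy identity. For $\xi=\zeta=1$ the vertex is the color Lorentz force,
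$X_\mu=i[D_\mu,S^{-1}]$. Cyclicity of the functional trace gives
\begin{equation}
{\rm Tr}\,X_\mu SX_\mu S=-{\rm Tr}\,[D_\mu,[D_\mu,S^{-1}]]\,S=i\,{\rm Tr}\,\slashed jS .
\end{equation}
Per unit volume the left side is $4\Pi_V(0)$. The right side is the variation of $-{\rm Tr}\ln(\slashed D+m)$ under
$\delta A_\mu=j_\mu$. At dimension eight both sides are ultraviolet finite. The known heat kernel
coefficient~\cite{Vassilevich} gives the dimension six part of this effective action as the integral of
\begin{equation}
-\frac1{16\pi^2m^2}\,{\rm Tr}\Big[\frac2{15}j_\mu j_\mu+\frac1{90}(f\cdot h+\fb\cdot\bar h)\Big].
\end{equation}
The variations of the two operators average to $-12\chi-80\lambda$ and $72\kappa$. The identity thus requires
\begin{equation}
16\pi^2m^2\,\Pi_V^{(8)}(0)=\frac{2\chi-\kappa}5+\frac{8\lambda}3\qquad(J^{PC}=1^{-+}),
\label{LET}
\end{equation}
with no dependence on $u,p,y,w$. We verify in Appendix~\ref{app} that our density satisfies this relation.

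Third, heavy quark spin symmetry requires the leading threshold singularity in the lightest supermultiplet to be
governed by a single function, the chromomagnetic correlator $(\phi_0+\phi_1)/2$ (compare Ref.~\cite{DEJ}). At $s=4$ the
numerators in Eq.~\eqref{final} for $0^{-+},1^{-+},1^{--},2^{-+}$ are indeed $-3840(A_0+A_1)$ times $12,8,4,2$.
These are the same ratios as at dimension four.

\section{Numerical Analysis}

The spectral densities hold for arbitrary values of the condensates. The dimension eight condensates are poorly known, so the
numbers in this section are model estimates. To isolate the new term we keep the central inputs of Ref.~\cite{Chen},
\begin{gather}
m_c=1.28~{\rm GeV},\qquad m_b=4.17~{\rm GeV},\qquad \alpha_s(m_c)=0.385,\qquad \alpha_s(m_b)=0.212,\nonumber\\
\av{\alpha_sGG}=0.075~{\rm GeV}^4,\qquad \av{g_s^3fGGG}=-8.2~{\rm GeV}^2\,\av{\alpha_sGG},
\end{gather}
together with the perturbative densities and continuum thresholds given there.

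Following the treatment of the tri-gluon condensate in Ref.~\cite{SVZ}, we use a dilute gas of instantons and anti-instantons
of a single size $\varrho$. In this model $j_\mu=0$. A self-dual solution has $\fb=0$, and $f_i$ is $-\varphi$ times a color Pauli
matrix, with $\varphi=4\varrho^2/(x^2+\varrho^2)^2$. Then $a$, $-b$ and $u$ are twice the averages of $\varphi^2$, $\varphi^3$ and $\varphi^4$.
Since $\int d^4x\,\varphi^n\propto(4/\varrho^2)^n/[(2n-1)(2n-2)]$, the size and density can be eliminated in favor of $a$ and $b$:
\begin{equation}
u=\frac p2=\frac{100}{63}\frac{b^2}a=1.33\times10^{-2}~{\rm GeV}^8,\qquad y=w=\lambda=\kappa=\chi=b_j=0 .
\label{inst}
\end{equation}
For comparison, factorization gives the smaller values $u=y=a^2/3$ and $p=w=3a^2/8$, all near $2\times10^{-3}~{\rm GeV}^8$.

With Eq.~\eqref{inst} and $s_0\to\infty$, the new term is $\cL_0^{(8)}=u\,(c_1I_1+c_0I_0)/16\pi^2$. Here
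\begin{equation}
I_1=2e^{-2\tau}K_0(2\tau),\qquad I_0=2\tau e^{-2\tau}\big[K_1(2\tau)-K_0(2\tau)\big],
\end{equation}
$K_0$ and $K_1$ are modified Bessel functions, and
\begin{equation}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
J^{PC}&c_1&c_0\\ \hline
1^{--}&\frac{80}3\tau^3-44\tau^2+\frac{52}3\tau&\ \frac{40}3\tau^2-22\tau+\frac{44}3\\
0^{-+}&80\tau^3-92\tau^2+9\tau&40\tau^2-26\tau+1\\
1^{-+}&\ \frac{160}3\tau^3-48\tau^2+\frac83\tau\ &\frac{80}3\tau^2-24\tau+\frac{16}3\\
2^{-+}&\frac{40}3\tau^3-2\tau^2-\tau&\frac{20}3\tau^2-\tau-1\\
0^{+-}&-11\tau&20\tau-19
\end{array}
\end{equation}
In this model the five parity partners have the opposite sign.

We evaluated Eq.~\eqref{sumrule} by hand, using tabulated Bessel functions and low-order quadrature, at one point
inside each Borel window of Ref.~\cite{Chen}. As an example, take $1^{-+}$ charmonium with $\tau=0.3$ and
$s_0=17~{\rm GeV}^2$. The terms of dimension $0,4,6,8$ are
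\begin{align}
16\pi^2\cL_0/m_c^8&=0.0882+0.1546-0.0224-0.0031,\nonumber\\
16\pi^2\cL_1/m_c^{10}&=0.791+1.093-0.041+0.005 .
\end{align}
The mass is $m_X^{(6)}=3.70$ GeV without the last term and $m_X^{(8)}=3.73$ GeV with it. Tables~\ref{tabc} and \ref{tabb} give the
results for all channels.

\begin{table}[h]
\begin{tabular}{ccccccc}
\hline\hline
$J^{PC}$&\ $s_0$ (GeV$^2$)\ &\ $M_B^2$ (GeV$^2$)\ &\ $\cL_0^{(8)}/\cL_0^{(6)}$\ &\ $m_X^{(6)}$ (GeV)\ &\ shift (MeV)\ &\ $m_X^{(8)}$ (GeV)\\ \hline
$1^{--}$&15&3.64&0.31&3.35&$+20$&3.37\\
$0^{-+}$&16&6.55&0.19&3.61&$+40$&3.65\\
$1^{-+}$&17&5.46&0.14&3.70&$+30$&3.73\\
$2^{-+}$&18&5.46&0.04&3.89&$-5$&3.89\\[4pt]
$0^{+-}$&20&6.55&0.29&4.09&$+85$&4.17\\
$2^{++}$&23&5.46&0.04&4.45&$0$&4.45\\
$1^{+-}$&24&5.46&0.28&4.54&$+25$&4.56\\
$1^{++}$&30&8.19&0.08&5.06&$-5$&5.05\\
$0^{++}$&34&8.19&0.16&5.35&$-5$&5.34\\[4pt]
$0^{--}$&35&8.19&0.27&5.52&$-40$&5.48\\
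\hline\hline
\end{tabular}
\caption{Charmonium hybrid masses with the OPE truncated at dimensions six and eight, for the condensates \eqref{inst}.
The ratio of the dimension eight and six terms is taken at $s_0\to\infty$. Shifts are rounded to 5 MeV.}
\label{tabc}
\end{table}

\begin{table}[h]
\begin{tabular}{ccccccc}
\hline\hline
$J^{PC}$&\ $s_0$ (GeV$^2$)\ &\ $M_B^2$ (GeV$^2$)\ &\ $\cL_0^{(8)}/\cL_0^{(6)}$\ &\ $m_X^{(6)}$ (GeV)\ &\ shift (MeV)\ &\ $m_X^{(8)}$ (GeV)\\ \hline
$1^{--}$&105&14.5&$-0.05$&9.70&$-15$&9.68\\
$0^{-+}$&104&14.5&$-0.02$&9.69&$-30$&9.66\\
$1^{-+}$&107&15.8&$-0.03$&9.78&$-20$&9.76\\
$2^{-+}$&105&15.8&$-0.09$&9.78&$-60$&9.72\\[4pt]
$0^{+-}$&114&15.8&$+0.06$&10.16&$+25$&10.19\\
$2^{++}$&120&15.8&$-0.09$&10.66&$+70$&10.73\\
$1^{+-}$&123&15.8&$-0.03$&10.71&$+5$&10.72\\
$1^{++}$&134&19.3&$-0.01$&11.10&$+5$&11.10\\
$0^{++}$&137&19.3&$+0.01$&11.21&$0$&11.21\\[4pt]
$0^{--}$&142&19.3&$+0.05$&11.49&$-15$&11.47\\
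\hline\hline
\end{tabular}
\caption{The same as Table~\ref{tabc} for bottomonium hybrids.}
\label{tabb}
\end{table}

Eighteen of the twenty values of $m_X^{(6)}$ agree with Ref.~\cite{Chen} within $0.02$ GeV. For $2^{-+}$ we find values $0.15$ GeV
below the tabulated $4.04$ and $9.93$ GeV. Our charmonium value does agree with the range $3.4$--$3.9$ GeV quoted in the text of
that paper. We have not re-optimized $s_0$ or repeated the error analysis. The parametric uncertainties found in
Ref.~\cite{Chen}, between $0.12$ and $0.75$ GeV, are not reduced by the new term.

At every point in the tables the dimension eight term is below one third of the dimension six term, which is the convergence
criterion applied to lower orders in Ref.~\cite{Chen}. The margin is small for the four $C$-odd charmonium channels.
The largest shifts occur for the exotic $0^{+-}$ charmonium hybrid and the two tensor bottomonium hybrids.
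For both flavors the states $(0,1,2)^{-+},1^{--}$ remain the lightest and $0^{--}$ remains the heaviest.

\section{Summary}

We have extended the leading-order OPE of the heavy quarkonium hybrid correlation functions from dimension six to dimension
eight in ten $J^{PC}$ channels. The spectral densities include the four purely gluonic condensates and the three that contain the light
quark current, and they involve no assumption about the values of these condensates. They satisfy the
low-energy identity \eqref{LET} and heavy quark spin symmetry. The integrands \eqref{CV} and \eqref{CT} also apply to bottom-charm
hybrids, with $m^2\to m_1m_2$ and the weight $e^{-m_1^2t_1-m_2^2t_2}$.

These coefficients allow the first term omitted in Refs.~\cite{Chen,Wang} to be evaluated for any choice of condensates.
In the instanton estimate it moves the masses by at most about $85$ MeV for charmonium and $70$ MeV for bottomonium.
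The $1^{-+}$ masses move by $30$ MeV or less and stay about $0.6$ and $1.2$ GeV below the lattice results. Unless the
dimension eight condensates are much larger than this estimate, that difference has another origin, such as the
choice of continuum threshold, the quark mass definition, or radiative corrections. The $O(\alpha_s)$ terms of
Ref.~\cite{Wang} are independent of those calculated here and can be added to them.

\appendix
\section{Correlation Functions and Spectral Densities}\label{app}

Inserting $F_{\mu\nu}=\frac12(\eta^i_{\mu\nu}f_i+\bar\eta^i_{\mu\nu}\fb_i)$ relates Eq.~\eqref{basis} to the Euclidean counterparts of the
operators of Ref.~\cite{Grozin}, with our sign for $j_\mu$:
\begin{gather}
G_1\equiv\av{F_{\mu\nu}F_{\mu\nu}F_{\alpha\beta}F_{\alpha\beta}}=30u-6p+18y,\qquad
\av{F_{\mu\nu}F_{\alpha\beta}F_{\mu\nu}F_{\alpha\beta}}=G_1-12p-18w,\nonumber\\
G_3\equiv\av{F_{\mu\alpha}F_{\alpha\nu}F_{\nu\beta}F_{\beta\mu}}=\tfrac14G_1+9y-\tfrac92w+3p,\qquad
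\av{F_{\mu\alpha}F_{\alpha\nu}F_{\mu\beta}F_{\beta\nu}}=G_3-6p,\nonumber\\
i\av{j_\mu F_{\mu\nu}j_\nu}=12\lambda,\qquad i\av{j_\mu[D_\mu F_{\alpha\beta},F_{\alpha\beta}]}=-48\lambda-24\kappa,\qquad
\av{j_\mu D^2j_\mu}=8\lambda-6\chi .
\label{dictionary}
\end{gather}
Besides $A_0$ and $A_1$ of Eq.~\eqref{two}, we use the combinations
\begin{align}
X_0&=\frac{p-5u-3y}{48}+\frac\lambda6+\frac\kappa{12},&R_0&=\frac w4-\frac\kappa{18},&
B_0&=X_0-\frac{5(p+\kappa)}{24}+\frac{R_0}4,\nonumber\\
X_1&=\frac{2y-w}{48}-\frac\lambda{18},&R_1&=\frac w8+\frac\kappa9,&B_1&=X_1+\frac{w+2\kappa}{24},
\end{align}
and $C=y-\frac23\lambda$.

Each trace $\cT_k$ contains a field $f$ at $x$, a field $f'$ at $0$, and two propagator blocks $L=L_0+L_l\sigma_l$ and
$L'=L'_0+L'_n\sigma_n$. Rotational invariance about $x$ leaves six functions:
\begin{gather}
\av{f_iL_0f'_kL'_0}=N_0\delta_{ik},\qquad \av{f_iL_lf'_kL'_0}=iN_1\epsilon_{ilk},\qquad
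\av{f_iL_0f'_kL'_n}=iN_2\epsilon_{ikn},\nonumber\\
\av{f_iL_lf'_kL'_n}=N_3\delta_{ik}\delta_{ln}+N_4\delta_{il}\delta_{kn}+N_5\delta_{in}\delta_{kl}.
\end{gather}
They are found by inserting Eqs.~\eqref{basis}, \eqref{three} and \eqref{two} into Eq.~\eqref{HM} and integrating over $z$.
For $k=1,3,5$ one has $f'=f$ and $N_0=\phi_0+X_0Tr^2+n_0\Sigma$. For $k=2,4,6$ one has $f'=\fb$ and
$N_0=\phi_1+X_1Tr^2+n_0\Sigma$. The remaining entries are in Table~\ref{tabN}. For example, in $\cT_1$ the terms
$t_1\int\sigma\cdot f$ and $\frac16t_1^2\sigma\cdot(\omega-h)$ of $H_+$ give
$N_1=t_1(b+\frac53\beta_0r^2)+\frac16t_1^2(2\kappa-p)$. Symmetrization then replaces $t_1$ by $T/2$ and $t_1^2$ by $\Sigma/2$.

\begin{table}[h]
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c|c|c|c|c}
\hline\hline
$k$&$n_0$&$N_1$&$N_2$&$(N_3,N_4,N_5)/T\tau$\\ \hline
1&$\frac{5u-p+3y}6$&$\frac b2T+\frac{5(p+\kappa)}{48}Tr^2+\frac{2\kappa-p}{12}\Sigma$&$-\frac{R_0}8Tr^2$&$(0,0,0)$\\
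2&$0$&$-\frac{w+2\kappa}{96}Tr^2$&$N_1$&$(0,y,0)$\\
3&$\frac{2\lambda+\kappa}3$&$\frac b4T+(\frac{5p}{96}-\frac w{64}+\frac\kappa{18})Tr^2+\frac\kappa{12}\Sigma$&$N_1$&$\frac14(u-p+y-w,\,u,\,u)$\\
4&$\frac{2C-w}6$&$-\frac{R_1}8Tr^2+\frac{4C-3w}{24}\Sigma$&$-(\frac w{192}+\frac\kappa{36})Tr^2-\frac{4C-w}{24}\Sigma$&$\frac14(0,y,y)$\\
5&$\frac{15y-5u+p}{12}$&$-\frac{R_0}8Tr^2$&$N_1$&$(y-w,0,0)$\\
6&$\frac{4C-3w}{12}$&$-\frac{R_1}8Tr^2+\frac{4C-3w}{24}\Sigma$&$N_1$&$\frac14(0,y,y)$\\
\hline\hline
\end{tabular}
\caption{The vacuum averages entering the traces $\cT_k$, symmetrized in $t_1$ and $t_2$.}
\label{tabN}
\end{table}

The Pauli traces give the following coefficients of $(N_0,\ldots,N_5)$, where the lower sign belongs to $\cT_6$:
\begin{equation}
\begin{array}{llll}
\cT_{1,2,3,4}(1):&(3,-6,-6,-3,9,9),\qquad&\cT_4(\sigma):&(3,2,-6,1,-3,-3),\\
\cT_1(\sigma):&(3,-6,2,1,-3,-3),&\cT_{5,6}^{(2)}:&(1,1,1,-1,0,0),\\
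\cT_2(\sigma):&(-1,2,2,5,9,1),&\cT_{5,6}^{(1)}:&\pm(1,-1,-1,-1,-2,-2),\\
\cT_3(\sigma):&(-1,2,2,5,1,9),&\cT_{5,6}^{(0)}:&(1,-2,-2,-1,3,3).
\end{array}
\end{equation}
With $W_n=A_nr^4+B_nTr^2$, the dimension eight parts of the vector traces are
\begin{align}
\cT_1(1)&=3W_0+\tfrac12(5u+3y-2\kappa)\Sigma,&\cT_1(\sigma)&=\cT_1(1)-R_0Tr^2,\nonumber\\
\cT_2(1)&=3W_1+9yT\tau,&\cT_2(\sigma)&=-W_1+9yT\tau,\nonumber\\
\cT_3(1)&=3W_0+2\lambda\Sigma+\tfrac34(5u+p-y+w)T\tau,&
\cT_3(\sigma)&=-W_0-\tfrac23\lambda\Sigma+\tfrac54(3u-p+y-w)T\tau,\nonumber\\
\cT_4(1)&=3W_1+C\Sigma+\tfrac92yT\tau,&\cT_4(\sigma)&=3W_1-R_1Tr^2+(\tfrac73C-w)\Sigma-\tfrac32yT\tau .
\end{align}
For the tensor current, Eq.~\eqref{PT} gives
\begin{equation}
(P_0,P_1,P_2)=4\big(N_0+2N_1-N_3,\ R_0T,\ 0\big)_{k=5}
+\frac\zeta{T\tau}\Big(r^2(N_0+2N_1),\ 2yT\tau-4N_0,\ \frac{4(N_0-2N_1)}{r^2}\Big)_{k=6}.
\end{equation}
The terms in $\Sigma$ cancel in $N_0-2N_1$ for $k=6$, so $P_2$ is a polynomial in $r^2$, as covariance requires.

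Let $c=s-4$. In units of $s^{-5/2}c^{-7/2}$, the rules \eqref{rules} give
\begin{align}
[r^4]&=-384(s^2-2s+2),&[r^6/T\tau]&=-1536(3s-2),\nonumber\\
[Tr^2]&=32s(s-1)c,&\partial_s[r^4/T\tau]&=384c,\nonumber\\
[\Sigma]&=-8sc^2,&\partial_s^2[r^2/T\tau]&=8(s-6)c^2,\nonumber\\
[T\tau]=\partial_s[T]&=-2(s-2)sc^2,&[r^4/\tau]&=384sc,\nonumber\\
[r^2]&=-16sc^2,&\partial_s[r^2/\tau]&=8(s-6)sc^2,\nonumber\\
\partial_s[r^2]&=48(s-2)c,&[r^2\Sigma/T\tau]&=8(s^2-6s+4)sc^2,\nonumber\\
\partial_s[1]=\partial_s^2[1/\tau]&=2sc^3,&\partial_s[\Sigma/T\tau]&=2(s-2)sc^3 .
\end{align}
Substitution into Eq.~\eqref{project} yields the dimension eight spectral densities for all the channels in
Eq.~\eqref{channels}:
\begin{gather}
\rho_V^{(8)}=\frac{\zeta(2\xi V_1+V_3)-2\xi V_2-V_4}{16\pi^2m^2\,s^{5/2}c^{7/2}},\qquad
\rho_S^{(8)}=\frac{-\zeta(2\xi Z_1+Z_3)+2\xi Z_2+Z_4}{16\pi^2m^2\,s^{5/2}c^{7/2}},\nonumber\\
\rho_T^{(8)}=\frac{2\zeta V_5+\frac12V_6}{16\pi^2m^2\,s^{5/2}c^{7/2}} .
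\label{final}
\end{gather}
Here $s$ is in units of $m^2$, and the polynomials are
\begin{align}
V_1&=-1152A_0(s^2-2s+2)+32(3B_0-R_0)s(s-1)c-4\big[5u+3y-2\kappa+R_0(s-2)\big]sc^2,\nonumber\\
Z_1&=V_1+16R_0(s^2-4s+6)sc,\nonumber\\
V_2&=768A_1(s^2-4s+5)-16B_1(s^2-4s+6)sc-18y(s-2)sc^2,\nonumber\\
Z_2&=-3V_2-72y(s-2)sc^2,\nonumber\\
V_3&=-1536A_0(s+1)+16B_0(s^2-10s+36)sc\nonumber\\
&\quad+\big[\tfrac{16}3\lambda(s^2-6s+6)+15u(s-2)+(y-w-p)(s+6)\big]sc^2,\nonumber\\
Z_3&=-4608A_0(2s-3)-48B_0(s^2-10s+12)sc\nonumber\\
&\quad-\big[32\lambda+15u(3s-10)+3(y-w-p)(s-6)\big]sc^2,\nonumber\\
V_4&=4608A_1(2s-3)+\big[48B_1(s^2-10s+12)-8R_1s(s-10)\big]sc\nonumber\\
&\quad+\big[(2ws+6y)(s-6)-\tfrac83C(s^2-6s-6)\big]sc^2,\nonumber\\
Z_4&=-4608A_1(3s-7)-144B_1(s^2-10s+20)sc\nonumber\\
&\quad+\big[24R_1(s-6)-16C(s-3)^2+6(s-2)(wc-3y)\big]sc^2,\nonumber\\
V_5&=-384A_0(s^2-2s+2)+8(4X_0-R_0)s(s-1)c\nonumber\\
&\quad+\big[2(y-w-2R_0)(s-2)-\tfrac23(15y-5u+p)\big]sc^2,\nonumber\\
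V_6&=256A_1\big[(s-6)c^2-30(s-2)\big]+\big[128X_1(s-1)+16R_1(c^2-6)\big]sc\nonumber\\
&\quad+\big[8yc+16w-\tfrac{64}3C\big]sc^2 .
\label{poly}
\end{align}
The terms without $\zeta$ are the same for parity partners. Their purely gluonic part contains only $y$ and $w$, so it
measures the correlation between self-dual and anti-self-dual vacuum fields.

Finally we verify Eq.~\eqref{LET}. The finite parts needed for $\Pi_V(0)=\int ds\,\rho_V/s$ are Euler beta functions,
\begin{equation}
\int_4^\infty\frac{s^n\,ds}{(sc)^{7/2}}=4^{n-6}B\big(6-n,-\tfrac52\big)=-\frac1{120}\,(1,2,3,2,-2,12)\qquad\text{for } n=0,\ldots,5 .
\end{equation}
Apart from the factor $-1/120$, the polynomials integrate to
\begin{align}
V_1&\to-1152A_0-480B_0+120R_0-40(5u+3y-2\kappa),\nonumber\\
V_2&\to-180y,\nonumber\\
V_3&\to-4608A_0-1440B_0-320\lambda+150u+90(y-w-p),\nonumber\\
V_4&\to4608A_1+1440B_1-720R_1+480C-240w-180y .
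\end{align}
In $2V_1+V_3-2V_2-V_4$ the coefficients of $u$, $p$, $y$ and $w$ each cancel. The remainder is $24\kappa-48\chi-320\lambda$, and
division by $-120$ gives Eq.~\eqref{LET}.

\end{document}
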